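\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cind}{\operatorname{c-Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\C}{\mathbb C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Characters of unipotent subgroups in generic representations]{Characters of unipotent subgroups in generic representations of finite and p-adic reductive groups}
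\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Liu and Prasad on the nonvanishing of $\pi_{N,\psi}$, for every irreducible generic representation $\pi$ of a quasi-split reductive group over a finite or nonarchimedean local field and every character $\psi$ of a unipotent subgroup $N$. Up to twisting $\pi$ by the adjoint group, the only obstruction is the vanishing of one explicit Jacquet module. Over a local field this holds in every characteristic, for all algebraic subgroups $N$ of the unipotent radical of a Borel subgroup. Over $\mathbb F_q$ it holds for all $p$-subgroups, provided that $q$ exceeds an explicit constant and $p$ exceeds the relative semisimple rank. This condition on $p$ is optimal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:introduction}

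Throughout, $F$ is a nonarchimedean local field or a finite field $\mathbb F_q$ of characteristic $p$, and $\psi_F$ is a nontrivial additive character of $F$. All representations and characters are complex and smooth. We write algebraic groups over $F$ in boldface and their groups of $F$-points in italics.

Let $\mathbf G$ be a quasi-split connected reductive $F$-group, with adjoint group $\mathbf G_{\ad}$. Given a representation $\pi$ of $G$ and a character $\psi$ of a closed subgroup $N$, let $\pi_{N,\psi}$ be the largest quotient of $\pi$ on which $N$ acts by $\psi$. We omit $\psi$ when it is trivial. An element $a\in G_{\ad}$ acts on $G$ by conjugation, and we put $\pi^a(g):=\pi(a^{-1}ga)$. Liu and Prasad proposed the following statement \cite[Conjecture~1.1]{LP26}.

\begin{conjecture}[Liu--Prasad]\label{conj:LP}
Assume that $\operatorname{char}F$ is zero or at least a constant $n_{\mathbf G}$ determined by the absolute root datum of $\mathbf G$. Let $\pi$ be an irreducible generic representation of $G$, let $\mathbf N\subset\mathbf G$ be a smooth connected unipotent $F$-subgroup, and let $\psi$ be a character of $N$. If $(\pi^a)_{N,\psi}=\{0\}$ for all $a\in G_{\ad}$, then the unipotent radical $\mathbf N'$ of some proper $F$-parabolic subgroup satisfies $N'\subset\ker\psi$ and $\pi_{N'}=\{0\}$.
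\end{conjecture}

They proved it for $\GL_n$ in characteristic zero or at least $n$, and for the Steinberg representation \cite[Theorem~1.4 and Corollary~6.3]{LP26}. We prove it in general, in a form which identifies $\mathbf N'$.

Fix a maximal $F$-split torus $\mathbf A$, its centralizer $\mathbf T$, and a Borel $F$-subgroup $\mathbf B=\mathbf T\mathbf U$. Let $\mathbf T_{\ad}$ be the image of $\mathbf T$ in $\mathbf G_{\ad}$. Let $\Delta$ be the set of simple relative roots, and put $r:=|\Delta|$. For $I\subset\Delta$, let $Q_I=M_IN_I$ be the standard parabolic subgroup whose Levi factor $M_I$ has simple roots $\Delta\setminus I$. We write $M_\alpha$ and $N_\alpha$ when $I=\{\alpha\}$. Finally, let $W$ be the absolute Weyl group, and let $h$ be the largest Coxeter number of a component of the absolute root system ($h=1$ for a torus).

\begin{theorem}\label{thm:main}
Let $\pi$ be an irreducible generic representation of $G$, let $N$ be a subgroup of $U$, and let $\psi$ be a character of $N$. Assume one of the following.
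\begin{enumerate}
\item[(a)] $F$ is local, of any characteristic, and $N$ is Zariski closed in $U$.
\item[(b)] $F=\mathbb F_q$, with $p>r$ and $q>2h|W|^2$.
\end{enumerate}
Put $I:=\{\alpha\in\Delta:N_\alpha\subset\ker\psi\}$. Then the following are equivalent.
\begin{enumerate}
\item The Jacquet module $\pi_{N_I}$ is nonzero.
\item $(\pi^t)_{N,\psi}\ne\{0\}$ for some $t\in T_{\ad}$.
\item $(\pi^a)_{N,\psi}\ne\{0\}$ for some $a\in G_{\ad}$.
\end{enumerate}
In particular, all three hold when $I$ is empty.
\end{theorem}

\begin{corollary}\label{cor:conjecture}
Conjecture~\ref{conj:LP} is true for every $\mathbf G$, with $n_{\mathbf G}=2h|W|^2+1$. Over a local field, its conclusion holds whenever $\operatorname{char}F$ does not divide the order of the fundamental group of the derived group of $\mathbf G$.
\end{corollary}

\begin{remark}
For $\GL_n$ we have $\pi^a\simeq\pi$, so over local fields Theorem~\ref{thm:main} removes the hypothesis on the characteristic from \cite[Theorem~1.4]{LP26}. The condition on the fundamental group in Corollary~\ref{cor:conjecture} serves only to conjugate $N$ into $U$. It cannot simply be dropped, because of the example for $\mathrm{PGL}_2$ over $\mathbb F_2((t))$ in \cite[Remark~6.4]{LP26}.
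\end{remark}

\begin{example}[The bound on $p$ is optimal]\label{ex:p}
Let $F=\mathbb F_q$ with $p\le r$. Write a nondegenerate character of $U$ as $\theta=\prod_{\alpha\in\Delta}\theta_\alpha$, as in Section~\ref{sec:roots}. Choose a surjection $j:\Delta\to\mathbb Z/p\mathbb Z$, and put
\[
 N:=\ker\theta,\qquad \widetilde\psi:=\prod_\alpha\theta_\alpha^{-j(\alpha)},\qquad \psi:=\widetilde\psi|_N .
\]
Then $I=\varnothing$, and $\Ind_N^U\psi$ is the sum of the $p$ characters $\widetilde\psi\theta^k$. The character $\widetilde\psi\theta^k$ is trivial on $N_\alpha$ when $j(\alpha)=k$. Hence $\pi_{N,\psi}=\{0\}$ for every cuspidal $\pi$. Generic cuspidal representations exist for all large $q$: take the Deligne--Lusztig representation attached to a character in general position of an elliptic torus. Thus Theorem~\ref{thm:main} fails for $p\le r$, however large $q$ is.
\end{example}

\begin{example}[A bound on $q$ is needed]\label{ex:q}
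Let $G=\mathrm U_3(\mathbb F_2)$, so that $p=2>r=1$. The torus $\mathrm U_1(\mathbb F_2)^3$ has a character in general position, which gives an irreducible generic representation $\pi$ of dimension three. The three nondegenerate characters of $U$ are conjugate under $T$, so $\pi|_U$ is their sum. Therefore the nontrivial character of the center of $U$ occurs in no $\pi^a$.

We do not determine the best bound on $q$, and we do not expect $2h|W|^2$ to be close to it. For $\GL_n$, no bound beyond $p>r$ is needed, by \cite[Theorem~1.4]{LP26}.
\end{example}

Here is an outline of the proof. As in \cite{LP26}, passing to a Levi subgroup reduces the theorem to the case $I=\varnothing$. The argument given there for $\GL_n$ then relies on the mirabolic subgroup, for which we need a substitute. Over a local field, we show that if $\theta$ is nondegenerate and $\pi_{U,\theta}\ne\{0\}$, then
\begin{equation}\label{eq:embedding}
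 \cind_{U_0}^U\theta\hookrightarrow\pi|_U
\end{equation}
for some \emph{compact open} subgroup $U_0\subset U$. It is then enough to make $\psi$ agree with $\theta$ on a compact set. We achieve this by conjugating $(N,\psi)$ by $U$ and $T_{\ad}$. Neither step uses an exponential map, which is why the characteristic plays no role. Over a finite field we use instead an $L^2$ estimate. It shows that an irreducible representation $\rho$ of $U$ which is nontrivial on every $N_\alpha$ occurs in $\pi$ with multiplicity $(1+O(q^{-1/2}))\dim\rho$, when the center of $\mathbf G$ is connected.

For pairs $(N,\psi)$ attached to nilpotent orbits, the study of $\pi_{N,\psi}$ goes back to Kawanaka \cite{K85}, Lusztig \cite{L92} and M\oe glin--Waldspurger \cite{MW87}. Over local fields of characteristic zero, Gomez--Gourevitch--Sahi \cite[Theorem~E]{GGS17} determined the nonzero generalized Whittaker models of a representation of $\GL_n$. Deng \cite{D26} has recently done so for all reductive groups over finite extensions of $\mathbb Q_p$. Besides \cite{LP26}, this is the closest earlier work known to us. Deng's theorem covers nongeneric representations and involves no adjoint twist, but it treats only the pairs coming from $\mathfrak{sl}_2$-triples. Our proof of \eqref{eq:embedding} starts from Rodier's approximation of Whittaker functionals by eigenvectors of congruence subgroups \cite{R75}, often called Howe vectors. It then confines the unipotent elements which intertwine these vectors to a compact set. Related compactness statements, in characteristic zero, appear in \cite{D26} and in the work of Lapid--Mao on matrix coefficients \cite[\S2]{LM15}.

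The plan is as follows. Section~\ref{sec:roots} contains two lemmas on the structure of $U$. Section~\ref{sec:degeneration} matches $\psi$ with $\theta$ on compact sets, and Section~\ref{sec:restriction} proves \eqref{eq:embedding}. Section~\ref{sec:finite} treats finite fields. Theorem~\ref{thm:main} and Corollary~\ref{cor:conjecture} are deduced in Section~\ref{sec:proof}.

\section{Two lemmas on root subgroups}\label{sec:roots}

We use the structure theory of \cite{BT65}. For $\alpha\in\Delta$, let $U_\alpha$ be the relative root group, which contains $U_{2\alpha}$ when $2\alpha$ is a root. Let $\mathbf U'\subset\mathbf U$ be generated by the absolute root groups of height at least two. Each $\alpha\in\Delta$ corresponds to a Galois orbit of absolute simple roots, hence to a finite separable extension $F_\alpha$ of $F$. We have
\begin{equation}\label{eq:V}
 V:=U/U'\simeq\prod_{\alpha\in\Delta}F_\alpha,\qquad
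 T_{\ad}\simeq\prod_{\alpha\in\Delta}F_\alpha^\times,
\end{equation}
and $T_{\ad}$ acts on $V$ by multiplication in each coordinate. Both $U_\alpha$ and $N_\alpha$ map onto the factor $F_\alpha$. Write $(u_\alpha)_\alpha$ for the image in $V$ of $u\in U$.

A character of $U$ is \emph{nondegenerate} if it has the form $\theta(u)=\prod_\alpha\theta_\alpha(u_\alpha)$ with every $\theta_\alpha$ nontrivial. The group $T_{\ad}$ permutes these characters transitively. A representation $\pi$ is \emph{generic} if $\pi_{U,\theta}\ne\{0\}$ for one of them.

The first lemma is known; see \cite{BH02}. We include a proof because we need it in small characteristic.

\begin{lemma}\label{lem:derived}
If $F$ is local, then $[U,U]=U'$. Consequently, $U$ is generated by the $U_\alpha$ with $\alpha\in\Delta$, and the image in $V$ of a proper Zariski closed subgroup of $U$ is not Zariski dense.
\end{lemma}

\begin{proof}
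Passing to the simply connected cover and undoing restriction of scalars, we may assume that $\mathbf G$ is absolutely almost simple. The graded pieces of the filtration of $U$ by height are the corresponding pieces $\mathfrak u_k$ of $\Lie\mathbf U$, and the commutator induces the bracket. If all the Chevalley structure constants are nonzero in $F$, then $[\mathfrak u_1,\mathfrak u_{k-1}]=\mathfrak u_k$ for $k\ge2$, which gives $[U,U]=U'$.

Otherwise the root system is not simply laced, so $\mathbf G$ is split. For a positive root $\gamma$, let $\varphi_\gamma:F\to U/[U,U]$ be the homomorphism given by its root group. We must show that $\varphi_\gamma=0$ when $\gamma$ is not simple. Such a root is nonsimple in a subsystem of rank two. Type $A_2$ is clear, so consider $B_2$ or $G_2$, with short simple root $a$ and long simple root $b$. In $G_2$, the commutator relation for $b$ and $3a+b$ gives $\varphi_{3a+2b}=0$. In both types the relation for $a$ and $b$ now reads
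\[
 f_1(y)+f_2(sy)+f_3(s^2y)=0\qquad(s\in F^\times,\ y\in F),
\]
where $f_i=\pm\varphi_{ia+b}$, and $f_3=0$ in type $B_2$. For $G_2$ in characteristic two, the relation for $a$ and $2a+b$, whose constant is $\pm3$, gives $f_3=0$. In any other characteristic, replacing $s$ by $-s$ gives $f_2=0$. So one of $f_2,f_3$ vanishes. Comparing $s=1$ with a value $s\ne\pm1$ shows that the other vanishes, and then $f_1=0$. Thus $[U,U]=U'$.

A subgroup of a nilpotent group which maps onto the abelianization is the whole group. Applied to $U$, this gives the generation statement. Since $U'$ is Zariski dense in $\mathbf U'$, we also have $[\mathbf U,\mathbf U]=\mathbf U'$. The same principle over $\overline F$ then gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:position}
Let $F$ be local, and let $H$ be a closed subgroup of $U$ containing no $N_\alpha$, $\alpha\in\Delta$. Then there is $y\in U$ such that $y^{-1}Hy$ contains no $U_\alpha$, $\alpha\in\Delta$.
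\end{lemma}

\begin{proof}
It suffices to show that each closed set $Y_\alpha:=\{y\in U:yU_\alpha y^{-1}\subset H\}$ has empty interior. Suppose that $Y_\alpha$ has an interior point. Since $N_\alpha$ is normal in $U$, we may conjugate $H$ and assume that this point is $1$. Put $U_M:=U\cap M_\alpha$, and choose a compact open subgroup $O$ of $U_M$ inside $Y_\alpha$. Let $L\subset H\cap N_\alpha$ be the closed subgroup generated by the $yU_\alpha y^{-1}$ with $y\in O$.

Let $R\subset N_\alpha$ be the subgroup generated by all $yU_\alpha y^{-1}$ with $y\in U_M$. Then $RU_M$ is a group containing every simple root group. By Lemma~\ref{lem:derived} it equals $U$, so $R=N_\alpha$. Choose $a\in A$ contracting $U$, with $aOa^{-1}\subset O$. The groups $a^{-k}Oa^k$ increase to $U_M$, so the closed groups $a^{-k}La^k$ increase to $N_\alpha$. By Baire's theorem, $L$ is open in $N_\alpha$.

Some element of $A$ centralizes $M_\alpha$ and contracts $N_\alpha$. It normalizes the open subgroup $L$, which forces $L=N_\alpha$. This contradicts $N_\alpha\not\subset H$.
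\end{proof}

\section{Degeneration of characters}\label{sec:degeneration}

In this section $F$ is local.

\begin{proposition}\label{prop:degeneration}
Let $N$ be a Zariski closed subgroup of $U$, and let $\psi$ be a character of $N$ such that $\ker\psi$ contains no $U_\alpha$, $\alpha\in\Delta$. Let $\theta$ be a nondegenerate character of $U$, and let $C\subset U$ be compact. Then there is $t\in T_{\ad}$ such that
\begin{equation}\label{eq:agree}
 \psi(tut^{-1})=\theta(u)\qquad\text{for all }u\in C\cap t^{-1}Nt.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $r$. Suppose first that $N=U$, which includes the case $r=0$. Then $\psi$ factors through $V$ by Lemma~\ref{lem:derived}. It is therefore nondegenerate, hence conjugate to $\theta$ under $T_{\ad}$.

Now suppose that $N\ne U$. Identify the Pontryagin dual of $V$ with $\prod_\alpha F_\alpha$ by
\[
 z\longmapsto\xi_z,\qquad \xi_z(u):=\prod_\alpha\theta_\alpha(z_\alpha u_\alpha),
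\]
and let $\Xi:=\{z:\xi_z|_N=1\}$. By Lemma~\ref{lem:derived}, the closure of the image of $N$ in $V$ is not open. The quotient of $V$ by this closure is thus not discrete, and its dual $\Xi$ is not compact.

Choose an unbounded sequence in $\Xi$. After passing to a subsequence, each coordinate either converges or tends to infinity. Taking differences of terms sufficiently far apart, we obtain a nonempty set $J\subset\Delta$ and elements $z_n\in\Xi$ such that
\[
 |z_{n,\alpha}|\to\infty\quad(\alpha\in J),\qquad z_{n,\alpha}\to0\quad(\alpha\notin J).
\]
Let $t_n\in T_{\ad}$ have coordinates $z_{n,\alpha}^{-1}$ for $\alpha\in J$ and $1$ for $\alpha\notin J$. Put $M:=M_J$, and let $u\mapsto u_M$ be the projection of $U$ onto $U\cap M$. Put $\theta_J(u):=\prod_{\alpha\in J}\theta_\alpha(u_\alpha)$, so that $\theta(u)=\theta(u_M)\theta_J(u)$. Uniformly for $u$ in a compact set, we have
\begin{equation}\label{eq:limits}
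 t_nut_n^{-1}\longrightarrow u_M,\qquad
 \xi_{z_n}(t_nut_n^{-1})=\theta_J(u)\quad\text{for large }n.
\end{equation}

The induction hypothesis applies to $M$, the subgroup $N\cap M$, the restrictions of $\psi$ and $\theta$, and the projection $C_M$ of $C$. By \eqref{eq:V} for $M$, it gives $s\in T_{\ad}$, with coordinates $1$ on $J$, such that
\begin{equation}\label{eq:induction}
 \psi(sus^{-1})=\theta(u)\qquad\text{for all }u\in C_M\cap s^{-1}Ns.
\end{equation}
We claim that $t=t_ns$ satisfies \eqref{eq:agree} for large $n$. Otherwise, along a subsequence, there are $u_n\in C$ with
\[
 x_n:=t_nsu_ns^{-1}t_n^{-1}\in N,\qquad \psi(x_n)\ne\theta(u_n),
\]
and we may assume that $u_n\to u\in C$. By \eqref{eq:limits}, $x_n\to su_Ms^{-1}$, and this limit lies in $N$. Since $\psi$ is locally constant, \eqref{eq:induction} gives $\psi(x_n)=\theta(u_M)$ for large $n$.

On the other hand, $\xi_{z_n}$ is trivial on $N$. For large $n$, \eqref{eq:limits} therefore gives
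\[
 1=\xi_{z_n}(x_n)=\theta_J(su_ns^{-1})=\theta_J(u_n)=\theta_J(u).
\]
Hence $\theta(u_n)=\theta(u)=\theta(u_M)=\psi(x_n)$ for large $n$, a contradiction.
\end{proof}

\section{Restriction of a generic representation to \texorpdfstring{$U$}{U}}\label{sec:restriction}

In this section $F$ is local, with uniformizer $\varpi$. The following result takes the place of the mirabolic embedding used in \cite{LP26}.

\begin{theorem}\label{thm:embedding}
Let $\theta$ be a nondegenerate character of $U$, and let $\pi$ be a smooth representation of $G$ with $\pi_{U,\theta}\ne\{0\}$. Then there are a compact open subgroup $U_0\subset U$ and a $U$-equivariant embedding $\cind_{U_0}^U\theta\hookrightarrow\pi$.
\end{theorem}

\subsection{Congruence subgroups}
Fix a closed embedding $\mathbf G\subset\GL(E)$ and a basis of $E$ consisting of weight vectors for $\mathbf A$. Let $\|\cdot\|$ be the maximum of the absolute values of the matrix entries. For $j\ge1$ put
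\[
 K_j:=\{g\in G:\|g-1\|\le|\varpi|^j\},\qquad\text{so that}\quad [K_i,K_j]\subset K_{i+j}.
\]
Conjugation by the elements of a compact subset of $G$ changes $\|g-1\|$ by a bounded factor.

Let $\overline B=T\overline U$ be the opposite Borel subgroup, and put $A^-:=\{a\in A:|\alpha(a)|\le1\text{ for all }\alpha\in\Delta\}$. For $x\in N_\alpha$, the weights occurring in $x-1\in\operatorname{End}(E)$ lie in $\alpha+\mathbb Z_{\ge0}\Delta$. For $b\in\overline B$, those occurring in $b-1$ lie in $-\mathbb Z_{\ge0}\Delta$. Thus, for $a\in A^-$,
\begin{equation}\label{eq:contract}
 \|axa^{-1}-1\|\le|\alpha(a)|\,\|x-1\|,\qquad \|a^{-1}ba-1\|\le\|b-1\|.
\end{equation}

Let $\mu$ be the sum of the positive absolute coroots. It is a cocharacter of $\mathbf A$, and $\langle\alpha,\mu\rangle=2$ for $\alpha\in\Delta$. For large $j$ we have
\begin{equation}\label{eq:iwahori}
 K_j=(K_j\cap U)(K_j\cap\overline B).
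\end{equation}
Indeed, $K_j$ lies in the open set $U\overline B$. The factorization of one of its elements is the block triangular factorization for the $\mu$-grading of $E$, and both factors of the latter are congruent to $1$ modulo $\varpi^j$.

Put $a_m:=\mu(\varpi^m)$ and $\theta_m(u):=\theta(a_m^{-1}ua_m)$. Write $\theta=\psi_F\circ\ell$, where $\ell$ is an $F$-linear form on $V$. Then $\theta_m(u)=\psi_F(\varpi^{-2m}\ell(u))$, and $\ell(u)$ is a polynomial without constant term in the entries of $u-1$. Hence there is an integer $c\ge0$ such that $\theta_m$ is trivial on $U\cap K_{2m+2c}$ for all $m\ge1$. For large $m$, consider
\[
 J_m:=K_{m+c}\ \supset\ J_m':=K_{\lfloor3m/2\rfloor}\ \supset\ J_m'':=K_{2m+2c}.
\]
The quotient $J_m/J_m''$ is abelian. By \eqref{eq:iwahori}, it is the direct product of $(J_m\cap U)/(J''_m\cap U)$ and $(J_m\cap\overline B)/(J''_m\cap\overline B)$. So there is a character $\chi_m$ of $J_m/J_m''$ given by
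\[
 \chi_m(ub):=\theta_m(u),\qquad u\in J_m\cap U,\ b\in J_m\cap\overline B.
\]

\subsection{Intertwining by unipotent elements}

\begin{lemma}\label{lem:contraction}
Let $(u_n)$ be a sequence tending to infinity in $U$. After passing to a subsequence, there are $\beta\in\Delta$, $y\in U$, elements $g_n\to1$ of $G$, and real numbers $\varepsilon_n\to0$ such that
\begin{equation}\label{eq:shrink}
 \|(u_ng_n)x(u_ng_n)^{-1}-1\|\le\varepsilon_n\|x-1\|
\end{equation}
for all $x\in yU_\beta y^{-1}$.
\end{lemma}

\begin{proof}
By the Cartan decomposition, $u_n=k_n'd_nk_n$ with $d_n\in A^-$ and with $k_n,k'_n$ in a fixed compact set. The images of the $d_n$ in $G_{\ad}$ are unbounded, because $\mathbf U\to\mathbf G_{\ad}$ is a closed embedding. Passing to a subsequence, we may assume that $k_n\to k$ and that $\alpha(d_n)\to0$ for some $\alpha\in\Delta$. Put $g_n:=k_n^{-1}k$, so that $u_ng_n=k'_nd_nk$. By \eqref{eq:contract}, the inequality \eqref{eq:shrink} holds on $R:=k^{-1}N_\alpha k$, with $\varepsilon_n$ a constant multiple of $|\alpha(d_n)|$.

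By the Bruhat decomposition, $R=yR_0y^{-1}$, where $y\in U$ and $R_0=wN_\alpha w^{-1}$ for some $w$ normalizing $\mathbf A$. There is a cocharacter $\nu$ of $\mathbf A$ such that the roots of $R_0$ are those $\gamma$ with $\langle\gamma,\nu\rangle>0$. It remains to show that one of these roots is simple.

Suppose not. Then $\langle\beta,\nu\rangle\le0$ for all $\beta\in\Delta$, so $\overline B$ normalizes $R_0$. Since $g_ny\to y$, for large $n$ we can write $g_ny=y_nb_n$, with $y_n\in U$, $b_n\in\overline B$ and $b_n\to1$. Fix $x\ne1$ in $R_0$. Applying \eqref{eq:shrink} to the bounded sequence $yb_n^{-1}xb_ny^{-1}$ in $R$, we get
\[
 (u_ny_n)(x-1)(u_ny_n)^{-1}\longrightarrow0.
\]
But $u_ny_n\in U$, and conjugation by $U$ does not change the nonzero component of $x-1$ of lowest $\mu$-weight. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:intertwining}
There is a compact open subgroup $U_1\subset U$ with the following property. For all large $m$ and all $u\in U\setminus U_1$, there is $k\in J'_m$ such that $\chi_m(k)\ne1$ and $uku^{-1}\in J''_m$.
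\end{lemma}

\begin{proof}
The group $U$ is the union of an increasing sequence of compact open subgroups. If the lemma fails, there are thus $m_n\to\infty$ and $u_n\to\infty$ such that no $k$ exists for the pair $(m_n,u_n)$. Apply Lemma~\ref{lem:contraction}, and choose $x\in U_\beta$ with $\theta(x)\ne1$. Put
\[
 x_n:=ya_{m_n}xa_{m_n}^{-1}y^{-1}\in yU_\beta y^{-1},\qquad k_n:=g_nx_ng_n^{-1}.
\]
Then $\theta_{m_n}(x_n)=\theta(x)$. By \eqref{eq:contract}, there is a constant $c'\ge1$ such that $x_n\in K_{2m_n-c'}\subset J'_{m_n}$ for large $n$.

For large $n$ we also have $g_n\in K_{2c+c'}$ and $\varepsilon_n\le|\varpi|^{2c+c'}$. The first condition gives $k_n\in x_nJ''_{m_n}$, so that $k_n\in J'_{m_n}$ and $\chi_{m_n}(k_n)=\theta(x)\ne1$. The second gives $u_nk_nu_n^{-1}\in J''_{m_n}$ by \eqref{eq:shrink}. This contradicts the choice of $(m_n,u_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
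Choose $\lambda\in\Hom_U(\pi,\theta)$ and $v\in\pi$ with $\lambda(v)=1$. Let $U_1$ be as in Lemma~\ref{lem:intertwining}. Take $m$ so large that this lemma applies, that $J_m$ fixes $v$, and that
\[
 H:=\bigcap_{u\in U_1}uJ_mu^{-1}
\]
contains $J'_m$. The last condition can be met because $U_1$ is compact and independent of $m$. Then $H$ is a compact open subgroup of $G$ normalized by $U_1$. Put $\chi:=\chi_m|_H$, and let $U_2$ be the stabilizer of $\chi$ in $U_1$. This is a compact open subgroup of $U$.

Let $e$ be the projector of $\pi$ onto its $(H,\chi)$-eigenspace. We claim that
\begin{equation}\label{eq:orthogonal}
 e\,\pi(u)\,e=0\qquad\text{for all }u\in U\setminus U_2.
\end{equation}
If $u\in U_1\setminus U_2$, then $\pi(u)$ carries the image of $e$ into the eigenspace of another character of $H$. If $u\notin U_1$, take $k$ as in Lemma~\ref{lem:intertwining}. Then
\[
 \chi(k)\,e\pi(u)e=e\pi(uk)e=e\pi(uku^{-1})\pi(u)e=e\pi(u)e,
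\]
and $\chi(k)\ne1$. This proves \eqref{eq:orthogonal}.

The functional $\lambda_m:=\lambda\circ\pi(a_m^{-1})$ is $(U,\theta_m)$-equivariant. The vector $v_1:=\pi(a_m)v$ satisfies $\lambda_m(v_1)=1$, and it is fixed by $J_m\cap\overline B$ by \eqref{eq:contract}. Using Haar measures of mass one, put
\[
 v_2:=\int_{J_m}\chi_m(k)^{-1}\pi(k)v_1\,dk,\qquad
 v_3:=\int_{U_2}\theta_m(u)^{-1}\pi(u)v_2\,du .
\]
By \eqref{eq:iwahori}, the first integral may be taken over $J_m\cap U$. Hence $\lambda_m(v_3)=\lambda_m(v_2)=1$, and $v_3\ne0$. Moreover $ev_2=v_2$, and therefore $ev_3=v_3$, since $U_2$ normalizes $(H,\chi)$.

The group $U_2$ acts on $v_3$ by $\theta_m$. Suppose that $\sum_ic_i\pi(u_i)v_3=0$, where the cosets $u_iU_2$ in $U$ are distinct. Applying $e\pi(u_j^{-1})$ and using \eqref{eq:orthogonal}, we get $c_j=0$. Thus $v_3$ generates a $U$-module isomorphic to $\cind_{U_2}^U\theta_m$. It follows that $\pi(a_m^{-1})v_3$ generates a copy of $\cind_{U_0}^U\theta$, where $U_0:=a_m^{-1}U_2a_m$.
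\end{proof}

\subsection{Twisted coinvariants}

\begin{proposition}\label{prop:local}
Let $N$ be a Zariski closed subgroup of $U$, and let $\psi$ be a character of $N$ such that $\ker\psi$ contains no $N_\alpha$. For every smooth generic representation $\pi$ of $G$, there is $t\in T_{\ad}$ with $(\pi^t)_{N,\psi}\ne\{0\}$.
\end{proposition}

\begin{proof}
The conclusion is unchanged if $(N,\psi)$ is conjugated by an element of $U$. By Lemma~\ref{lem:position}, we may assume that $\ker\psi$ contains no $U_\alpha$. Take $\theta$ and $U_0$ as in Theorem~\ref{thm:embedding}, and take $t$ as in Proposition~\ref{prop:degeneration} for $C=U_0$. Put $N^t:=t^{-1}Nt$ and $\psi^t(u):=\psi(tut^{-1})$, so that $\psi^t=\theta$ on $N^t\cap U_0$.

The functions supported on $U_0N^t$ form an $N^t$-submodule of $\cind_{U_0}^U\theta$ isomorphic to $\cind_{N^t\cap U_0}^{N^t}\psi^t$. As $N^t\cap U_0$ is open in $N^t$, this submodule has $\psi^t$ as a quotient. Twisted coinvariants are exact for a group which is an increasing union of compact subgroups \cite[Proposition~2.35]{BZ76}. Therefore $(\pi^t)_{N,\psi}=\pi_{N^t,\psi^t}\ne\{0\}$.
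\end{proof}

\section{Multiplicities over finite fields}\label{sec:finite}

In this section $F=\mathbb F_q$ and $p>r\ge1$.

\begin{theorem}\label{thm:multiplicity}
Assume that $\mathbf G$ has connected center and that $q>2h|W|^2$. Let $\pi$ be an irreducible generic representation of $G$, and let $\rho$ be an irreducible representation of $U$ which is nontrivial on every $N_\alpha$. Then
\[
 \left|\frac{\dim\Hom_U(\rho,\pi)}{\dim\rho}-1\right|\le|W|\sqrt{\frac{2h}q}<1.
\]
\end{theorem}

\subsection{Vectors fixed by a simple root group}

\begin{lemma}\label{lem:fixed}
Let $\alpha\in\Delta$, and let $\rho$ be an irreducible representation of $U$ which is nontrivial on $N_\alpha$. Then
\[
 \delta:=\frac{\dim\rho^{U_\alpha}}{\dim\rho}\le\frac{h-2}q.
\]
\end{lemma}

\begin{proof}
Put $\mathbf U_M:=\mathbf U\cap\mathbf M_\alpha$. The \emph{level} of an absolute root is the coefficient of $\alpha$ in its restriction to $\mathbf A$. This defines a grading $\Lie\mathbf N_\alpha=\bigoplus_{k\ge1}\mathfrak n_k$ and a filtration $N_\alpha=N(1)\supset N(2)\supset\cdots$. By Chevalley's commutator formula, there are $M_\alpha$-equivariant isomorphisms $N(k)/N(k+1)\simeq\mathfrak n_k(F)$ under which the commutator induces the bracket; compare \cite{ABS90}. The image of $U_\alpha$ in $\mathfrak n_1(F)$ is $\mathfrak v(F)$, where $\mathfrak v$ is the sum of the simple root spaces above $\alpha$.

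We shall use the following two facts over $\overline F$:
\begin{equation}\label{eq:generation}
 \Ad(\mathbf U_M)\mathfrak v\ \text{ spans }\ \mathfrak n_1,\qquad
 [\mathfrak n_1,\mathfrak n_{k-1}]=\mathfrak n_k\quad(k\ge2).
\end{equation}
Let $\mathfrak n'$ be the Lie algebra generated by $\Ad(\mathbf U_M)\mathfrak v$. Then $\Lie\mathbf U_M+\mathfrak n'$ is a Lie algebra containing all simple root spaces. If the structure constants are nonzero in $F$, it is all of $\Lie\mathbf U$, and \eqref{eq:generation} follows.

A component which is not simply laced contributes at least two to $r$. Since $p>r$, the only remaining case is that $p=3$ and $\mathbf G_{\ad}$ is a restriction of scalars of $G_2$. Enlarging $F$ only improves the bound, so we may take $\mathbf G=G_2$, with short simple root $a$ and long simple root $b$. Its exceptional graph automorphism \cite[\S12.4]{Ca72} preserves $U$ and exchanges $(U_a,N_a)$ with $(U_b,N_b)$. We may therefore take $\alpha=b$. Then \eqref{eq:generation} follows from
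\[
 \Ad(x_a(s))e_b=e_b\pm se_{a+b}\pm s^2e_{2a+b}\pm s^3e_{3a+b},\qquad [e_b,e_{3a+b}]=\pm e_{3a+2b}.
\]

The height grading of $F[\mathbf U_M]$ is defined over $F$, and over $\overline F$ this ring is a polynomial ring on generators of positive degree. Hence a minimal set of homogeneous generators identifies $\mathbf U_M$ with an affine space over $F$. All heights are at most $h-1$. So if $x\in\Lie\mathbf U$ involves only heights at least $j$, then $u\mapsto\Ad(u)x$ has degree at most $h-1-j$ in these coordinates. Recall that a nonzero polynomial of degree $D$ vanishes on at most the proportion $D/q$ of the points of an affine space over $\mathbb F_q$ \cite{S80}.

Let $k$ be maximal such that $\rho$ is nontrivial on $N(k)$. The group $N_\alpha$ centralizes $N(k)/N(k+1)$. By Clifford theory, there is a nonzero linear form $\xi$ on $\mathfrak n_k(F)$ such that $\rho|_{N(k)}$ is the sum, with equal multiplicities, of the characters $\psi_F\circ\xi\circ\Ad(u)$, $u\in U_M$.

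Suppose that $k=1$. Then $\delta$ is the proportion of $u\in U_M$ for which $\xi\circ\Ad(u)$ vanishes on $\mathfrak v(F)$. By \eqref{eq:generation}, the polynomial $u\mapsto\xi(\Ad(u)x)$ is nonzero for some $x\in\mathfrak v(F)$. Its degree is at most $h-2$, which gives the bound.

Suppose that $k\ge2$. Let $g\in U_\alpha$ have image $x\in\mathfrak v(F)$. It preserves each isotypic component of $\rho|_{N(k)}$. On the component indexed by $u$, conjugation by a lift of $z\in\mathfrak n_{k-1}(F)$ multiplies $\rho(g)$ by $\psi_F(\xi(\Ad(u)[z,x]))$. Thus the trace of $g$ on this component is zero unless $\xi(\Ad(u)[z,x])=0$ for all $z$. Now $\delta$ is the average over $U_\alpha$ of $\operatorname{tr}\rho(g)/\dim\rho$. Hence, for each fixed $z$, $\delta$ is at most the proportion of zeros in $\mathfrak v(F)\times U_M$ of the polynomial
\[
 (x,u)\longmapsto\xi(\Ad(u)[z,x]).
\]
By \eqref{eq:generation}, this polynomial is nonzero for some $z\in\mathfrak n_{k-1}(F)$. Its degree is at most $1+(h-3)$, and the bound follows.
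\end{proof}

\subsection{Comparison with the Gelfand--Graev character}
We use the usual inner product $\langle\ ,\ \rangle$ and norm on class functions. By a \emph{normalized character} we mean the character of a nonzero representation divided by its dimension.

\begin{proof}[Proof of Theorem~\ref{thm:multiplicity}]
Since the center is connected, $T\to T_{\ad}$ is onto by Lang's theorem. Fix a nondegenerate character $\theta$ of $U$. It occurs exactly once in $\pi$ \cite[Theorem~10.7]{DL76}. Let $\varphi$ and $\varphi_0$ be the averages over $T$ of the conjugates of $\operatorname{tr}\rho/\dim\rho$ and of $\theta$, respectively. Both are normalized characters of $U$. Put $\eta:=\varphi-\varphi_0$ and $f:=\Ind_U^G\eta$. If $\Theta$ is the character of $\pi$, Frobenius reciprocity gives
\begin{equation}\label{eq:pairing}
 \langle f,\Theta\rangle_G=\frac{\dim\Hom_U(\rho,\pi)}{\dim\rho}-1.
\end{equation}

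We first bound the norm of $f$. The Bruhat decomposition and Mackey's formula give
\[
 \|f\|^2=\sum_n\langle\eta,\eta^n\rangle_{U_n},\qquad
 U_n:=U\cap nUn^{-1},\quad \eta^n(u):=\eta(n^{-1}un),
\]
where $n$ runs over $N_{\mathbf G}(\mathbf A)(F)$. If $n$ represents the longest Weyl element, then $U_n=\{1\}$, and the term vanishes because $\eta(1)=0$. There are at most $|T|(|W|-1)$ other terms, and for each of them $U_n$ contains some $U_\alpha$ with $\alpha\in\Delta$.

Inner products of normalized characters are nonnegative, and they can only increase on restriction to a subgroup. Therefore
\[
 \langle\eta,\eta^n\rangle_{U_n}\le\langle\varphi,\varphi^n\rangle_{U_\alpha}+\langle\varphi_0,\varphi_0^n\rangle_{U_\alpha}.
\]
A normalized character of $U_\alpha$ has the form $\sum_\tau m(\tau)\operatorname{tr}\tau/\dim\tau$, where $m$ is a probability distribution on the irreducible representations of $U_\alpha$. Its inner product with any normalized character is at most $\max_\tau m(\tau)$.

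For $\varphi$ and $\varphi_0$, the distribution $m$ is $T$-invariant. The group $T$ is transitive on the nontrivial characters of $U_\alpha/U_{2\alpha}\simeq F_\alpha$. When $2\alpha$ is a root, $T$ is also transitive on those of the central subgroup $U_{2\alpha}$, on which it acts through the norm of a quadratic extension of finite fields. So each nontrivial $\tau$ has at least $q-1$ conjugates, and $m(\tau)\le1/(q-1)$. The mass of the trivial representation is zero for $\varphi_0$. It is at most $(h-2)/q$ for $\varphi$, by Lemma~\ref{lem:fixed}. Thus each term is at most $h/(q-1)$. Since $q\ge|W|$, we obtain
\begin{equation}\label{eq:norm-f}
 \|f\|^2\le\frac{h|T|(|W|-1)}{q-1}\le\frac{h|T||W|}q.
\end{equation}

Next, let $\Theta_{\mathrm u}$ be equal to $\Theta$ on unipotent elements and zero elsewhere. By \cite[Theorem~10.7]{DL76},
\[
 \Theta=\sum_i\pm\frac{R_i}{\langle R_i,R_i\rangle}
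\]
for pairwise orthogonal Deligne--Lusztig characters $R_i$. As $\|\Theta\|=1$, we have $\sum_i\langle R_i,R_i\rangle^{-1}=1$. Hence $\Theta_{\mathrm u}$ is a convex combination of functions $\pm Q_{\mathbf S}$, where $Q_{\mathbf S}$ is the Green function of a maximal $F$-torus $\mathbf S$. The orthogonality relations \cite[Theorem~6.9]{DL76} give
\[
 \|Q_{\mathbf S}\|^2=\frac{|N_{\mathbf G}(\mathbf S)(F)|}{|S|^2}\le\frac{|W|}{|S|}.
\]
Let $\mathbf Z$ be the central torus and $l$ the absolute semisimple rank. The order formula for tori gives $|S|\ge|Z|(q-1)^l$, while $|T|=|Z||T_{\ad}|\le|Z|q^l$ by \eqref{eq:V}. Since $q\ge2l$, we have $|S|/|T|\ge1-l/q\ge1/2$. Consequently
\begin{equation}\label{eq:norm-theta}
 \|\Theta_{\mathrm u}\|^2\le\frac{2|W|}{|T|}.
\end{equation}

The function $f$ is supported on unipotent elements, so $\langle f,\Theta\rangle=\langle f,\Theta_{\mathrm u}\rangle$. The theorem follows from \eqref{eq:pairing}, \eqref{eq:norm-f}, \eqref{eq:norm-theta} and the Cauchy--Schwarz inequality.
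\end{proof}

\subsection{Twisted coinvariants}
We now drop the assumption on the center. The count in the next proof plays the role of the affine avoidance argument in \cite[\S3]{LP26}.

\begin{proposition}\label{prop:finite}
Assume that $q>2h|W|^2$. Let $N$ be a subgroup of $U$, and let $\psi$ be a character of $N$ such that $\ker\psi$ contains no $N_\alpha$. For every irreducible generic representation $\pi$ of $G$, there is $t\in T_{\ad}$ with $(\pi^t)_{N,\psi}\ne\{0\}$.
\end{proposition}

\begin{proof}
Put $\sigma:=\Ind_N^U\psi$. Since $N_\alpha$ is normal in $U$, the space $\sigma^{N_\alpha}$ is a subrepresentation. If $N_\alpha\subset N$, it is zero, because $\psi$ is nontrivial on $N_\alpha$. Otherwise its dimension is at most $[U:NN_\alpha]\le(\dim\sigma)/p$. As $r<p$, these subrepresentations do not span $\sigma$. So $\sigma$ has an irreducible constituent $\rho$ which is nontrivial on every $N_\alpha$. By Frobenius reciprocity, $\rho|_N$ contains $\psi$.

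Choose a regular embedding $\mathbf G\subset\widetilde{\mathbf G}$, so that $\widetilde{\mathbf G}$ has connected center and the same derived group \cite[\S1.7]{GM20}. This does not change $U$, $T_{\ad}$, $r$, $h$ or $W$. Let $\widetilde\pi$ be an irreducible representation of $\widetilde G$ whose restriction contains $\pi$. It is generic, so it contains $\rho$ by Theorem~\ref{thm:multiplicity}. Hence $\widetilde\pi_{N,\psi}\ne\{0\}$. We have $\widetilde G=G\widetilde T$, where $\widetilde{\mathbf T}$ is the maximal torus containing $\mathbf T$. By Clifford theory, $\widetilde\pi|_G$ is therefore a direct sum of representations $\pi^t$ with $t\in T_{\ad}$, and one of these has the required property.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The reduction to a Levi subgroup follows the one given for $\GL_n$ in \cite[\S4]{LP26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
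The group $N_I$ is generated by the $N_\alpha$ with $\alpha\in I$, so $N_I\subset\ker\psi$. Hence $(\pi^a)_{N,\psi}$ is a quotient of the Jacquet module of $\pi$ along $a^{-1}Q_Ia$. This parabolic subgroup is conjugate to $Q_I$ under $G$. Thus (3) implies (1). Clearly (2) implies (3).

Assume (1), and put $M:=M_I$, $N_M:=N\cap M$ and $\psi_M:=\psi|_{N_M}$. Since $N=N_M\ltimes N_I$, for $t\in T_{\ad}$ we have
\begin{equation}\label{eq:stages}
 (\pi^t)_{N,\psi}\simeq\bigl((\pi_{N_I})^t\bigr)_{N_M,\psi_M}.
\end{equation}
If $I=\Delta$, then $N_M=\{1\}$ and (2) follows. Assume that $I\ne\Delta$.

The nonzero $M$-module $\pi_{N_I}$ is finitely generated, so it has an irreducible quotient $\sigma$. By Frobenius reciprocity, $\pi$ embeds in the unnormalized induction $\Ind_{Q_I}^G\sigma$, which is therefore generic. A parabolically induced representation can be generic only if the inducing representation is generic. For local fields this is Rodier's heredity theorem, see \cite[\S1]{CS80}. For finite fields, see \cite[Theorem~2.1]{BR06}. Thus $\sigma$ is generic.

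The unipotent radicals of the standard maximal parabolic subgroups of $M$ are the groups $N_\beta\cap M$ with $\beta\in\Delta\setminus I$. None of them lies in $\ker\psi_M$, because $N_\beta\subset(N_\beta\cap M)N_I$ and $N_\beta\not\subset\ker\psi$. In case (a), $N_M$ is Zariski closed in $U\cap M$. In case (b), the numbers $r$, $h$ and $|W|$ do not increase on passing from $\mathbf G$ to $\mathbf M$. So Proposition~\ref{prop:local} or Proposition~\ref{prop:finite} applies to $M$.

By \eqref{eq:V}, $T_{\ad}$ maps onto the corresponding group for $M$. We thus obtain $t\in T_{\ad}$ with $(\sigma^t)_{N_M,\psi_M}\ne\{0\}$. By \eqref{eq:stages}, this space is a quotient of $(\pi^t)_{N,\psi}$, which proves (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conjecture}]
Let $d$ be the order of the fundamental group of the derived group of $\mathbf G$. Both $d$ and $r$ are at most $|W|$. Hence a characteristic greater than $2h|W|^2$ does not divide $d$, and over a finite field it ensures hypothesis (b). So we may assume that (b) holds, or that $F$ is local and $\operatorname{char}F\nmid d$.

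We claim that $N$ is conjugate under $G$ to a subgroup of $U$. Over a finite field, this is Sylow's theorem. In characteristic zero, $\mathbf N$ is split and so fixes a rational point of $\mathbf G/\mathbf B$.

Suppose that $F$ is local of characteristic $p\nmid d$. The simply connected cover $\mathbf G_{\mathrm{sc}}$ of the derived group has central kernel of order prime to $p$. Hence the identity component of the inverse image of $\mathbf N$ is unipotent and maps isomorphically onto $\mathbf N$. Gille's theorem \cite{Gi02} states that if $[F:F^p]\le p$, then every unipotent subgroup of $\mathbf G_{\mathrm{sc}}(F)$ lies in the unipotent radical of an $F$-parabolic subgroup. Local fields satisfy this condition, and the claim follows.

We may thus assume that $N\subset U$ and apply Theorem~\ref{thm:main}. If $(\pi^a)_{N,\psi}=\{0\}$ for all $a\in G_{\ad}$, then $\pi_{N_I}=\{0\}$. In particular $I\ne\varnothing$, so $Q_I$ is proper. Since $N_I\subset\ker\psi$, the group $\mathbf N'=\mathbf N_I$ has the properties required in Conjecture~\ref{conj:LP}.
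\end{proof}

\end{document}
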